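\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gdim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rig}{rigdim}
\newcommand{\lmod}{\mbox{\rm -mod}}
\newcommand{\stmod}{\mbox{\rm -\underline{mod}}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\square$\vskip5pt}

\begin{document}

\title{Rigidity dimension and stable equivalences -- a short proof by paths of syzygies}
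\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Fang, Kerner, Koenig and Yamagata proved that a stable equivalence cannot decrease rigidity dimension unless its source has exceptional nodes. A short proof of this theorem is given, in full generality. The global and the dominant dimension of the endomorphism ring of a generator-cogenerator are read off from a longest and a shortest path of indecomposable syzygies, and one diagram shows that these paths are preserved. Invariance under triangulated stable equivalences and under stable equivalences of Morita type follows by a common argument.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A stable equivalence forgets the projective modules, and with them all projective resolutions. Nevertheless, it preserves a good deal of homological information. One instance is the {\bf rigidity dimension} of a finite dimensional algebra $A$, defined by Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} as
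\[
\rig(A):=\sup\Big\{\domdim\End_A(X)\ \Big|\ \parbox{6.8cm}{$X$ is a generator-cogenerator in $A\lmod$ with $\gdim\End_A(X)<\infty$}\Big\}.
\]
Their main invariance theorem \cite[Theorem 4.5]{CFKKY} concerns an arbitrary additive equivalence $F:A\stmod\to B\stmod$. It states that $\rig(A)\leq\rig(B)$ when $A$ has no nodes, and more generally when no node of $A$ is exceptional for $F$. The purpose of this article is to give a simpler proof of that result (Theorem \ref{thm:main}).

The proof in \cite{CFKKY} works in the abelian categories of finitely presented functors on the two stable categories, following Auslander and Reiten \cite{AR78}, Mart\'inez-Villa \cite{MV90} and Guo \cite{Guo}. The comparison of global dimensions is quoted from \cite{Guo}. Dominant dimensions are compared by transporting short exact sequences along $F$, deriving by induction a formula for $n$-th syzygies with $n$ correction terms on either side, and then controlling the extensions of these terms \cite[Lemmas 4.8--4.13]{CFKKY}. The same apparatus is used in later work on stable invariants, for example \cite{XZ,ZZ}. When neither algebra has nodes or semisimple blocks, one may instead appeal to \cite{MV90} for the dominant dimensions, but this does not cover the inequality.
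\medskip

Here, no exact sequence is transported and no functor category is used. We only record {\em which} indecomposable modules occur in a relative syzygy of a given module. This leads to a notion of path, and to the following three observations.
\begin{itemize}
\item The global dimension of $\End_A(X)$ is determined by the {\em longest} paths of $X$-relative syzygies outside $\add(X)$.
\item The dominant dimension of $\End_A(X)$ is determined by the {\em shortest} paths of ordinary syzygies from $\add(X)$ to a module $U$ with $\Ext^1_A(U,X)\neq0$. Being shortest, such a path never returns to $\add(X)$.
\item Each step of a path can be recognised in the stable category, and it is preserved by $F$ if it ends outside $\add(X)$.
\end{itemize}
Thus the modules responsible for the correction terms are never met, and both dimensions are treated by the same lemma. Apart from M\"uller's formula for dominant dimension, the proof assumes only textbook material. In particular, the results of Guo and of Auslander and Reiten on which \cite{CFKKY} relies are proved along the way, as far as they are needed.

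Several ingredients have a history. The criterion for recognising a step (Lemma \ref{lem:criterion}) belongs to Auslander's theory of morphisms determined by objects; see \cite[XI.2]{ARS} and Ringel \cite[Section 3, Corollary 1]{Ringel}. We include a direct proof. Computing $\gdim\End_A(X)$ by relative syzygies goes back to Auslander \cite{Aus}. Their behaviour under stable equivalences underlies the proofs by Guo \cite{Guo} and Dugas \cite{Dugas} that representation dimension is a stable invariant. Paths of syzygies are familiar from syzygy quivers, see for instance \cite{Howard}. What is contributed here is the combination of Auslander's criterion with the shortest path argument, which replaces the machinery described above.
\medskip

Section \ref{sec:paths} deals with a single algebra and contains the two lemmas on paths. Section \ref{sec:main} states and proves the theorem. In Section \ref{sec:appl}, the further invariance results \cite[Theorems 4.6 and 5.2]{CFKKY} are deduced. The finiteness results of \cite{CFKKY} are independent of these questions and are not discussed.
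\bigskip

{\bf Notation.} Algebras and modules are finite dimensional over a field $k$, and $\D=\Hom_k(-,k)$. We write $A\lmod$ for the category of left $A$-modules, $A\stmod$ for its quotient by the maps factoring through projective modules, and $\add(X)$ for the direct summands of finite direct sums of copies of $X$. A module $X$ is a generator if $\add(X)$ contains all projective modules, and a cogenerator if it contains all injective ones. The notation $V\mid U$ means that $V$ is isomorphic to a direct summand of $U$. Split monomorphisms and split epimorphisms are called sections and retractions. Finally, $\tau=\D\Tr$ and $\tau^-=\Tr\D$.

\section{Paths of syzygies}\label{sec:paths}

After listing the facts to be used, we express global and dominant dimension in terms of paths. Then we describe the steps of a path by a factorisation property.

\subsection{Rigidity degree and almost split sequences}

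The {\em rigidity degree} $\rd(X)$ of an $A$-module $X$ is the least $n\geq0$ such that $\Ext_A^{n+1}(X,X)\neq0$, or $\infty$ if there is no such $n$.

\begin{thm}[M\"uller {\cite[Lemma 3]{Mu}}]\label{thm:Mueller}
Every generator-cogenerator $X$ satisfies $\domdim\End_A(X)=\rd(X)+2$.
\end{thm}

The following facts can be found in \cite[Chapters IV and V]{ARS}. The operator $\tau^-$ vanishes on injective modules. It gives a bijection, with inverse $\tau$, from the indecomposable non-injective modules to the indecomposable non-projective ones. For $V$ indecomposable and non-injective there is an almost split sequence
\begin{equation}\label{eq:ass}
0\lra V\lraf{a}E\lraf{b}\tau^-V\lra0 .
\end{equation}
The maps starting in $V$ that factor through $a$ are exactly the non-sections, and the maps ending in $\tau^-V$ that factor through $b$ are exactly the non-retractions. The map $b$ is right minimal. The components $V\to Z$ of $a$, for the indecomposable summands $Z$ of $E$, are irreducible, so they do not lie in the square of the radical of $A\lmod$. Moreover, for all modules $U$ and $V$,
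\begin{equation}\label{eq:AR}
\Ext^1_A(U,V)\cong\D\underline{\Hom}_A(\tau^-V,U).
\end{equation}

\subsection{Longest and shortest paths}

Let $G$ be a generator. Every module $U$ has a minimal right $\add(G)$-approximation $p$, which is surjective and defines the {\em relative syzygy} $\Omega_GU$:
\begin{equation}\label{eq:approx}
0\lra\Omega_GU\lraf{i}M\lraf{p}U\lra0,\qquad M\in\add(G).
\end{equation}
A map ending in $U$ factors through $\add(G)$ if and only if it factors through $p$. By minimality, the kernel of $p$ contains no non-zero summand of $M$. In particular, $\Omega_GU$ has no non-zero injective summand. The operator $\Omega_G$ commutes with finite direct sums and vanishes on $\add(G)$. For $G=A$ it is the ordinary syzygy $\Omega_A$.

\begin{defn}
A {\em $G$-path of length $n\geq0$} is a sequence $(U_0,\dots,U_n)$ of indecomposable modules such that $U_j\mid\Omega_GU_{j-1}$ for $1\leq j\leq n$.
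\end{defn}

By the Krull--Schmidt theorem, the indecomposable summands of $\Omega_G^nU$ are the last terms of the $G$-paths of length $n$ starting in a summand of $U$.

\begin{lem}\label{lem:paths}
Let $X$ be a generator-cogenerator in $A\lmod$.
\begin{itemize}
\item[\rm(1)] For $n\geq0$, one has $\gdim\End_A(X)>n+2$ if and only if some $X$-path of length $n$ has all its terms outside $\add(X)$. Moreover, $\gdim\End_A(X)\geq2$ unless $A$ is semisimple.
\item[\rm(2)] $\rd(X)$ is the infimum of the lengths of the $A$-paths $(U_0,\dots,U_n)$ with $U_0\in\add(X)$ and $\Ext^1_A(U_n,X)\neq0$. In a shortest such path, $U_0$ is not projective and $U_1,\dots,U_n$ lie outside $\add(X)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) This is Auslander's argument. As $X$ is a generator, $\Hom_A(X,-)$ is fully faithful, and it identifies $\add(X)$ with the projective $\End_A(X)$-modules. As $X$ is a cogenerator, the kernels of the maps between these projective modules are exactly the modules $\Hom_A(X,U)$ with $U\in A\lmod$. An $n$-th syzygy of $\Hom_A(X,U)$ is $\Hom_A(X,\Omega_X^nU)$. So $\gdim\End_A(X)>n+2$ if and only if $\Omega_X^nU\notin\add(X)$ for some $U$, that is, some $X$-path of length $n$ ends outside $\add(X)$. Its other terms then lie outside $\add(X)$ too, since $\Omega_X$ vanishes on $\add(X)$.

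If $\gdim\End_A(X)\leq1$, then all the above kernels are direct summands. Hence every $U$ is a summand of its injective envelope, and $A$ is semisimple.

(2) The first claim follows from $\Ext_A^{n+1}(X,X)\cong\Ext^1_A(\Omega_A^nX,X)$. No term of such a path can be projective. If $U_j\in\add(X)$ for some $j\geq1$, then $(U_j,\dots,U_n)$ is a shorter path of the same kind.
\end{proof}

\subsection{Recognising the summands of a syzygy}

\begin{lem}[compare {\cite[Section 3, Corollary 1]{Ringel}}]\label{lem:criterion}
Let $G$ be a generator, $U$ a module and $V$ an indecomposable non-injective module. Then $V\mid\Omega_GU$ if and only if there is a map $f:\tau^-V\to U$ with the following property:
\begin{itemize}
\item[$(\ast)$] $f$ does not factor through $\add(G)$, but $f\circ r$ does so for every non-retraction $r$ ending in $\tau^-V$.
\end{itemize}
\end{lem}

\begin{proof}
Consider commutative diagrams with rows \eqref{eq:ass} and \eqref{eq:approx}:
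\[
\begin{CD}
0 @>>> V @>a>> E @>b>> \tau^-V @>>> 0\\
@. @VuVV @VvVV @VfVV @.\\
0 @>>> \Omega_GU @>i>> M @>p>> U @>>> 0.
\end{CD}
\]
In any such diagram, the pushout of the upper row along $u$ is the pullback of the lower row along $f$. This extension splits if and only if $u$ factors through $a$, and also if and only if $f$ factors through $p$. Hence {\em $u$ is a section if and only if $f$ does not factor through $\add(G)$.}

Let $u:V\to\Omega_GU$ be a section. By minimality of $p$, the map $i\circ u$ is not a section. So it factors through $a$, and $u$ extends to a diagram. The resulting $f$ satisfies $(\ast)$, since every non-retraction factors through $b$ and $f\circ b=p\circ v$.

Conversely, let $f$ satisfy $(\ast)$. Then $f\circ b$ factors through $p$. So $f$ extends to a diagram, and the resulting $u$ is a section.
\end{proof}

\section{Invariance under stable equivalences}\label{sec:main}

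From now on, $F:A\stmod\to B\stmod$ is an equivalence of additive categories with quasi-inverse $F^{-1}$. It need not be $k$-linear. We state the theorem, prove its precise form, and finally relate the hypothesis of that form to nodes.

\subsection{Definitions and main result}

The values of $F$ and $F^{-1}$ are taken to be modules without non-zero projective summands. If $T$ is indecomposable and non-projective, the endomorphisms of $T$ factoring through projective modules lie in the radical of the local ring $\End_A(T)$. Hence a map ending in $T$ is a retraction in $A\lmod$ if and only if it is one in $A\stmod$, and similarly for sections starting in $T$. Also, $F$ induces a bijection between the isomorphism classes of indecomposable non-projective modules over $A$ and over $B$.

\begin{defn}
Let $V$ be an indecomposable $A$-module that is neither projective nor injective. It is a {\em node} if the middle term of \eqref{eq:ass} is projective. It is {\em exceptional} for $F$ if $\tau^-FV\ncong F\tau^-V$. The set of isomorphism classes of exceptional modules is denoted by $\nn_F(A)$.
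\end{defn}

Equivalently, $V$ is exceptional if $FV\ncong\tau F\tau^-V$. So $\nn_F(A)$ is the set of \cite[Definition 4.4]{CFKKY}: the correspondence called $\alpha'$ there is $\tau F\tau^-$, as is noted in \cite[Section 4.1]{CFKKY}.

\begin{thm}[{\cite[Theorem 4.5]{CFKKY}}]\label{thm:main}
Let $F:A\stmod\to B\stmod$ be an equivalence.
\begin{itemize}
\item[\rm(I)] If $A$ has no nodes, then $\rig(A)\leq\rig(B)$. Equality holds if $B$ has no nodes either.
\item[\rm(II)] If $\nn_F(A)=\emptyset$, then $\rig(A)\leq\rig(B)$. Equality holds if also $\nn_{F^{-1}}(B)=\emptyset$.
\end{itemize}
\end{thm}

The inequality can be strict, see \cite[Example 4.7]{CFKKY}.

\subsection{Comparing paths, and proof of (II)}

\begin{lem}\label{lem:step}
Let $G$ be a generator in $A\lmod$, let $H:=B\oplus FG$, and let $U$ be an $A$-module. Let ${}_AV$ and ${}_BW$ be indecomposable and non-injective, with $\tau^-W\cong F\tau^-V$. Then $V\mid\Omega_GU$ if and only if $W\mid\Omega_HFU$.
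\end{lem}

\begin{proof}
Since $G$ is a generator, a map factors through $\add(G)$ in $A\lmod$ if and only if it does so in $A\stmod$. The non-retractions ending in $\tau^-V$ also are the same in both categories. Thus $(\ast)$ is a condition in $A\stmod$. The equivalence $F$ turns it into the corresponding condition for $H$ and maps $\tau^-W\to FU$. Now apply Lemma \ref{lem:criterion} over both algebras.
\end{proof}

\begin{prop}\label{prop:main}
Let $X$ be a generator-cogenerator in $A\lmod$ such that $\nn_F(A)\subseteq\add(X)$. Then $Y:=B\oplus FX$ is a generator-cogenerator in $B\lmod$, and
\[
\gdim\End_A(X)=\gdim\End_B(Y),\qquad \rd(X)=\rd(Y).
\]
\end{prop}

\begin{proof}
We may assume that the stable categories are not zero, that is, $A$ and $B$ are not semisimple. Let $\mathcal U$ and $\mathcal W$ be the sets of isomorphism classes of indecomposable modules outside $\add(X)$ and $\add(Y)$, respectively. Then $F$ gives a bijection $\mathcal U\to\mathcal W$. The modules in $\mathcal U$ are not projective, not injective and not exceptional, so
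\begin{equation}\label{eq:commute}
\tau^-FV\cong F\tau^-V\neq0\qquad\mbox{for all }V\in\mathcal U.
\end{equation}

{\it Symmetry.} By \eqref{eq:commute}, no module in $\mathcal W$ is injective or exceptional for $F^{-1}$. Hence $Y$ is a generator-cogenerator with $\nn_{F^{-1}}(B)\subseteq\add(Y)$. Since $\add(X)=\add(A\oplus F^{-1}Y)$, the roles of $X$ and $Y$ can be exchanged. It therefore suffices to prove one inequality for each invariant.
\smallskip

{\it Global dimension.} By \eqref{eq:commute} and Lemma \ref{lem:step} with $G=X$, the equivalence $F$ sends $X$-paths in $\mathcal U$ to $Y$-paths in $\mathcal W$. Lemma \ref{lem:paths}(1) gives $\gdim\End_A(X)\leq\gdim\End_B(Y)$.
\smallskip

{\it Rigidity degree.} To show $\rd(Y)\leq\rd(X)$, let $n=\rd(X)$ be finite and take a shortest $A$-path $(U_0,\dots,U_n)$ as in Lemma \ref{lem:paths}(2). Then $U_1,\dots,U_n\in\mathcal U$. By \eqref{eq:commute} and Lemma \ref{lem:step} with $G=A$, the sequence $(FU_0,\dots,FU_n)$ is a $B$-path. It starts in $\add(Y)$.

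Choose an indecomposable $V\mid X$ with $\Ext^1_A(U_n,V)\neq0$, and put $W:=\tau F\tau^-V$. This module is indecomposable, and
\[
\underline{\Hom}_B(\tau^-W,FU_n)\cong\underline{\Hom}_A(\tau^-V,U_n)
\]
as abelian groups. So $\Ext^1_B(FU_n,W)\neq0$ by \eqref{eq:AR}. Moreover, $W\in\add(Y)$. Otherwise $W\cong FV'$ with $V'\in\mathcal U$, and \eqref{eq:commute} gives $F\tau^-V'\cong\tau^-W\cong F\tau^-V$, whence the contradiction $V'\cong V\in\add(X)$. Now Lemma \ref{lem:paths}(2) shows $\rd(Y)\leq n$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}(II).}
If $\nn_F(A)=\emptyset$, Proposition \ref{prop:main} applies to every generator-cogenerator $X$. By Theorem \ref{thm:Mueller}, each value in the supremum defining $\rig(A)$ then occurs in the one defining $\rig(B)$. If $\nn_{F^{-1}}(B)=\emptyset$, the same applies to $F^{-1}$. \hfill$\square$
\medskip

\noindent{\bf Remark.} The equality of global dimensions in Proposition \ref{prop:main} is Guo's result \cite[Lemma 3.5]{Guo}, and the equality of rigidity degrees amounts to \cite[Proposition 4.10]{CFKKY}. Together they also yield the comparison of higher representation dimensions in \cite[Corollary 4.15]{CFKKY}.

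\subsection{Nodes, and proof of (I)}

Part (I) follows from part (II) and the next lemma, which is due to Auslander and Reiten \cite[Lemma 3.4]{AR78}. A proof is included to keep the argument complete.

\begin{lem}\label{lem:node}
Every exceptional module is a node.
\end{lem}

\begin{proof}
Let $V$ be indecomposable, not projective, not injective and not a node. Put $T:=\tau^-V$ and $W:=\tau FT$, and consider the almost split sequences
\[
0\lra V\lraf{a}E\lraf{b}T\lra0,\qquad 0\lra W\lraf{a'}E'\lraf{b'}FT\lra0 .
\]
We have to show $FV\cong W$. Maps from projective modules to $T$ lift along $b$. So an equation $b\circ u=c$ in $A\stmod$ can be made to hold in $A\lmod$ without changing the stable class of $u$. Consequently, in $A\stmod$ the map $b$ still is right minimal and right almost split, and each $u$ with $b\circ u=0$ still factors through $a$. The same holds for $b'$ and $a'$. By uniqueness of minimal right almost split maps, there is an isomorphism $s:FE\to E'$ in $B\stmod$ with $b'\circ s=Fb$. Then $b'\circ s\circ Fa=0$, and hence
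\[
s\circ Fa=a'\circ h\qquad\mbox{for some }h:FV\to W\mbox{ in }B\stmod.
\]
Suppose $h$ is not an isomorphism. In $B\stmod$, the object $FV$ is indecomposable and $W$ is indecomposable or zero, so both $h$ and $a'$ are radical maps. Thus $a$ lies in the square of the radical of $A\stmod$, and so does its component $a_Z:V\to Z$ for a non-projective indecomposable summand $Z$ of $E$. Such a summand exists because $V$ is not a node. Any map $V\to Z$ factoring through a projective module lies in the square of the radical of $A\lmod$. Therefore $a_Z$ does as well, contradicting its irreducibility.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:appl}

Triangulated equivalences and stable equivalences of Morita type are treated by different methods in \cite{CFKKY}. We derive both cases from one corollary, and then turn to additive equivalences between self-injective algebras.

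\subsection{Equivalences commuting with syzygies}

\begin{cor}\label{cor:omega}
Suppose $F\Omega_AU\cong\Omega_BFU$ in $B\stmod$ for every $A$-module $U$. Then $\nn_F(A)$ and $\nn_{F^{-1}}(B)$ are empty, and $\rig(A)=\rig(B)$.
\end{cor}

\begin{proof}
The hypothesis passes to $F^{-1}$. By Lemma \ref{lem:node} and Theorem \ref{thm:main}, it suffices to show that a node $V$ of $A$ is not exceptional. In \eqref{eq:ass}, the map $b$ then is a projective cover of $T:=\tau^-V$, so $\Omega_AT\cong V$. Hence $FV\mid\Omega_BFT$, and in particular $FV$ is not injective. Lemma \ref{lem:step} with $G=A$ shows that $\tau F^{-1}\tau^-FV$ is a summand of $\Omega_AT\cong V$, hence isomorphic to $V$. This means $\tau^-FV\cong F\tau^-V$.
\end{proof}

A stable equivalence of Morita type is, in particular, a stable equivalence induced by $N\otimes_A-$ for a bimodule ${}_BN_A$ that is projective on either side. Nothing more about it will be needed.

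\begin{cor}\label{cor:morita}
The equality $\rig(A)=\rig(B)$ holds in the following cases.
\begin{itemize}
\item[\rm(1)] $A$ and $B$ are stably equivalent of Morita type.
\item[\rm(2)] $A$ and $B$ are self-injective and their stable categories are triangle equivalent.
\item[\rm(3)] $A$ and $B$ are self-injective and derived equivalent.
\end{itemize}
\end{cor}

\begin{proof}
In (1), the functor $N\otimes_A-$ is exact and preserves projective modules, so by Schanuel's lemma it commutes with syzygies up to projective summands. In (2), the syzygy functor is inverse to the shift. Corollary \ref{cor:omega} applies in both cases. By Rickard's theorem \cite[Corollary 2.2]{Ri}, the assumption in (3) implies that in (2).
\end{proof}

\noindent{\bf Remark.} In \cite[Theorem 5.2]{CFKKY}, statement (1) is proved under assumptions ensuring that the tensor functors are adjoint to each other, and the general case is left open. That case can also be obtained by combining \cite[Theorem 5.2(a) and Lemma 5.3]{CFKKY} with a result of Xi and Zhang \cite[Section 3.2]{XZ}, by which Morita type implies adjoint type in the absence of separable blocks. The proof above needs no adjunction.

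\subsection{Self-injective algebras}

For a self-injective algebra $A$ with nodes, let $\rho(A)$ be the least $\Omega_A$-period of a node. The next corollary consists of the remaining parts of \cite[Theorem 4.6]{CFKKY}; the reduction to blocks in its proof is taken from there.

\begin{cor}
Let $A$ and $B$ be stably equivalent self-injective algebras.
\begin{itemize}
\item[\rm(1)] If $A$ has no nodes, or if $A$ and $B$ are symmetric, then $\rig(A)=\rig(B)$.
\item[\rm(2)] If $A$ has nodes, then so has $B$, both rigidity dimensions are finite, and
\[
|\rig(A)-\rig(B)|\leq|\rho(A)-\rho(B)|.
\]
\end{itemize}
\end{cor}

\begin{proof}
An indecomposable non-projective module $V$ is not injective. By \eqref{eq:ass}, it is a node if and only if every non-section starting in $V$ vanishes in the stable category. Hence $F$ and $F^{-1}$ preserve nodes. By \cite[Proposition X.1.8]{ARS}, a self-injective block with a node is a Nakayama algebra with radical square zero. Its indecomposable non-projective modules are its simple modules. All of them are nodes, and $\tau$ and $\Omega$ act on them by the same cyclic permutation.

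(1) If $A$ has no nodes, Theorem \ref{thm:main}(I) applies. If $A$ and $B$ are symmetric, the above permutations are trivial. So $\tau^-FV\cong FV\cong F\tau^-V$ for each node $V$, and likewise for $F^{-1}$. Now use Lemma \ref{lem:node} and Theorem \ref{thm:main}(II).

(2) Write $A=A_1\times A_2$, where $A_1$ collects the blocks with nodes, and similarly $B=B_1\times B_2$. Then $F$ restricts to a stable equivalence between $A_2$ and $B_2$. By (1) they have the same rigidity dimension $r$, where the zero algebra is given the value $\infty$.

Let $X$ be a generator over $A_1$. For a simple $A_1$-module $S\notin\add(X)$ we have $\Omega_XS\cong\Omega_{A}S$. By Lemma \ref{lem:paths}(1), $\gdim\End_{A_1}(X)$ is finite if and only if $\add(X)$ meets every $\Omega_A$-orbit of simple $A_1$-modules. For simple $A_1$-modules $S$ and $S'$, the group $\Ext_A^j(S,S')$ is non-zero exactly when $\Omega_A^jS\cong S'$. So such an $X$ has $\rd(X)\leq\rho(A)-1$, with equality if $\add(X)$ meets each orbit just once. Thus $\rig(A_1)=\rho(A)+1$.

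The global dimension of a product is the maximum, and the dominant dimension the minimum, of those of its factors. Therefore $\rig(A)=\min\{\rho(A)+1,r\}$ and $\rig(B)=\min\{\rho(B)+1,r\}$, which proves the claim.
\end{proof}

\end{document}
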